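# Ihara's lemma for GL_d in the limit case: uniserial blocks and split blocks of rank two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boyer's main theorem in [B2] asserts Ihara's lemma, in the form conjectured by Clozel, Harris and Taylor, when q_v ≡ 1 mod l. **We do not prove that theorem at full strength.** We give a short proof under an extra local hypothesis: each block of the residual Galois representation at v is uniserial or is the sum of two copies of a character. The argument uses no nearby cycles and no level raising. For uniserial blocks it uses no patching either.

## 1. Introduction

### 1.1. Ihara's lemma and its generalisation

The classical lemma of Ihara says that the two degeneracy maps between modular curves are jointly injective on non Eisenstein mod l cohomology. In [CHT] it is recast as a statement about the socle of a space of automorphic forms, which makes sense in any rank.

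We take the setting of [B2]. Let F = F⁺E be a CM field, with E imaginary quadratic. Let Ḡ be the definite unitary similitude group attached to a division algebra B̄ of dimension d² over F. The algebra B̄ is split or a division algebra at each place, and is a division algebra at some place v₀ above a prime split in E. The group Ḡ is quasi-split at the non split primes.

Let v be a place above a prime p split in E, with B̄_v split and residue field of order q. Let l ≠ p be split in E. For a level K^v away from v, the space S(K^v, F̄_l) of automorphic forms is an admissible representation of GL_d(F_v). Let 𝔪 be a maximal ideal of its Hecke algebra whose Galois representation ρ̄ is irreducible.

**Conjecture 1.1** ([CHT], conjecture B). *Every irreducible GL_d(F_v)-submodule of S(K^v, F̄_l)_𝔪 is generic.*

Throughout we are in the *limit case*: q ≡ 1 mod l and l > d ≥ 2.

### 1.2. Earlier work

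For Shimura curves, Manning and Shotton [MSh] proved Ihara's lemma by combining patching with the geometry of the special fibre. In higher rank, Boyer [B1] considered multiplicity free local representations, and Yang [Y] treated banal l with regular semisimple Frobenius.

In the limit case the conjecture has content only when some constituent of ρ̄_v := ρ̄|G_{F_v} is repeated. The approach of [B2] to this case goes through the integral nearby cycles of Kottwitz–Harris–Taylor Shimura varieties. No result of [B2] is used below.

### 1.3. Main results

The representation ρ̄_v is the direct sum of its *blocks*, one for each irreducible constituent r̄ (§2.2). An irreducible subquotient π of S(K^v, F̄_l)_𝔪 is correspondingly a product of factors π_ϱ, where ϱ is the supercuspidal representation attached to r̄. It is generic if and only if every π_ϱ is (§2.1).

**Theorem 1.2.** *Let π be an irreducible submodule of S(K^v, F̄_l)_𝔪, and let r̄ be a constituent of ρ̄_v. Then π_ϱ is generic in each of the following cases.*

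*(a) The block of r̄ is uniserial, that is, it has a unique composition series.*

*(b) r̄ is a character and its block is r̄ ⊕ r̄. Moreover ζ_l ∉ F, the restriction of ρ̄ to G_{F(ζ_l)} is irreducible, and l > 2(d+1).*

The global conditions in (b) are among those of [B2].

**Corollary 1.3.** *The main theorem of [B2] holds whenever each block of ρ̄_v is uniserial or is the sum of two copies of a character. In that case its potential diagonalizability hypothesis is unnecessary.*

**What is not proved.** Two kinds of blocks are left out:

- non uniserial blocks of length at least 3;
- blocks r̄ ⊕ r̄ with dim r̄ > 1.

For d = 3, the only case left out is a non uniserial ρ̄_v with three equal constituents.

The proof takes place in a Jacquet module M, which is free over a cyclic group of diamond operators ⟨y⟩. For (a), we compare the specialisations y = 1 and y = ζ, with ζ of order l. This is the congruence behind Taylor's Ihara avoidance [T]. For (b), we patch in order to gain depth, an idea taken from [MSh]. We then replace their geometric input by the rigidity of Ext over a complete intersection. Combining depth with rigidity is a method of Auslander and of Huneke–Wiegand [HW].

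The local ring of §4.2 was studied by Shotton [S]. Its closeness to the commuting scheme has recently been exploited by Sempliner and Yang [SY].

## 2. Preliminaries

Let 𝒪 be the ring of integers of a large finite extension of ℚ_l, with uniformizer λ and residue field k. Induction and Jacquet functors are normalized using the square root of q congruent to 1. Parabolic subgroups are upper triangular.

### 2.1. Representations of GL_d(F_v)

We use the following facts about F̄_l-representations in rank at most d. See [V1], [V2], [MS] and [CHT, appendix B] for (R1)–(R3), and [H] for (R4).

**(R1)** Cuspidal representations are supercuspidal. They are exactly the reductions of the integral cuspidal ℚ̄_l-representations. The local Langlands correspondence reduces to a bijection ϱ ↔ r̄ with irreducible Galois representations.

**(R2)** An irreducible π is a product, in any order, of irreducible representations π_ϱ. The ϱ are pairwise distinct, and the supercuspidal support of π_ϱ is a multiple of ϱ. The representation π is generic if and only if every π_ϱ is.

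**(R3)** The product ϱ^{×n} is semisimple. It decomposes as the regular representation of 𝔖_n, compatibly with induction, and the generic constituent corresponds to the sign. In particular ϱ × ϱ = Z(ϱ) ⊕ St(ϱ), with Z(ϱ) non generic. Both summands have Jacquet module ϱ ⊗ ϱ. If ϱ̃ lifts ϱ, then St_2(ϱ̃) reduces to St(ϱ).

**(R4)** An admissible 𝒪[GL_n(F_v)]-module is functorially the direct sum of its parts indexed by mod l supercuspidal supports.

**Lemma 2.1.** *If π_ϱ is not generic, then π embeds in Z(ϱ) × σ for some σ.*

*Proof.* An irreducible representation of 𝔖_n other than the sign has a nonzero vector fixed by (12). By (R3), π_ϱ therefore embeds in Z(ϱ) × ϱ^{×(n−2)}. Conclude by (R2). ∎

### 2.2. Local Galois representations

Fix a uniformizer ϖ of F_v and a generator γ of the l-primary torsion of F_v^×. The maximal pro-l quotient of G_{F_v} is

Γ = ⟨Φ, Σ : Φ⁻¹ΣΦ = Σ^q⟩.

Here Φ is a geometric Frobenius and Σ lies in inertia, and they correspond to ϖ and γ by class field theory. The kernel H of G_{F_v} → Γ has order prime to l.

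Let r̄ be irreducible of dimension g ≤ d. Since g < l, Clifford theory shows that r̄|H is irreducible and determines r̄. Fix a cuspidal lift ϱ̃ of ϱ, and let r be the corresponding lift of r̄.

For a lift V of ρ̄_v over a complete local 𝒪-algebra, put V_r = Hom_H(r, V). This is a representation of Γ. It is free of rank n, the multiplicity of r̄, and r ⊗ V_r is a direct summand of V. The reduction r̄ ⊗ V̄_r is the *block* of r̄.

On V̄_r the operators Φ and Σ are unipotent. They commute, because n < l and q ≡ 1 mod l. If the block is uniserial, they generate an algebra k[t]/(tⁿ). One of them is then *regular*, meaning that it admits a cyclic vector.

### 2.3. Automorphic forms

We make three reductions.

1. We may shrink K^v and omit finitely many Hecke operators. So we assume that all arithmetic stabilizers are trivial, whatever the compact level at v.
2. Let U ⊂ Ḡ be the unitary group. Restricting functions to a suitable coset U(𝔸^∞)h, with h trivial at v, embeds a given irreducible submodule in a space of forms on U. So we work with U.
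3. Integration identifies the smooth dual of S(K^v, F̄_l)_𝔪 with S(K^v, F̄_l)_{𝔪'}, where 𝔪' corresponds to a twist of ρ̄^∨. Our hypotheses are stable under twisting and duality. So **it suffices to prove theorem 1.2 for irreducible quotients.**

Put 𝒜 = S(K^v, 𝒪)_𝔪. The following is due to Clozel–Labesse, Harris–Taylor, Taylor–Yoshida and Caraiani; see [CHT, §§3.3–3.4], [TY] and [C].

**Theorem 2.2.** *At any finite level, the Hecke algebra 𝕋 localized at 𝔪 is reduced and carries a lift ρ : G_F → GL_d(𝕋) of ρ̄. The space 𝒜 ⊗ ℚ̄_l is a direct sum of local components Π_v of automorphic representations Π, and each Π_v is generic. The specialisation ρ_Π is de Rham above l, with regular weights independent of Π. It satisfies local-global compatibility, monodromy included, at all split places.*

We twist ρ|G_{F_v} by a power of |·|^{1/2}, so that the Frobenius semisimplification of WD(ρ_Π|G_{F_v}) is rec(Π_v). This does not change ρ̄_v. We write V = ρ|G_{F_v}.

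Each irreducible subquotient of 𝒜 ⊗ F̄_l occurs in the reduction of some Π_v. By (R1), its supercuspidal support is given by the constituents of ρ̄_v.

## 3. Jacquet modules

Suppose that 𝒜 ⊗ F̄_l has an irreducible quotient π with π_ϱ non generic. Then n ≥ 2. We derive a contradiction in cases (a) and (b).

### 3.1. The module M

Let P be the parabolic subgroup with Levi GL_{2g} × GL_{d−2g}. Lemma 2.1 and Frobenius reciprocity give a nonzero map r_P(𝒜) → Z(ϱ) ⊗ σ.

Choose a deep principal congruence subgroup J of GL_d(𝒪_v), and put J' = J ∩ GL_{d−2g}. Let ℬ be the part of the GL_{2g}(F_v)-module r_P(𝒜)^{J'} with supercuspidal support {ϱ, ϱ}. For J deep enough, we obtain a nonzero map

φ : ℬ → Z(ϱ).

For a representation 𝒞 of GL_{2g}(F_v), put

M(𝒞) = r_{g,g}(𝒞)^{J ∩ (GL_g × GL_g)}, and M = M(ℬ).

This functor is exact. Taking J deep enough that ϱ has nonzero invariants, (R3) shows that it kills no nonzero subquotient of ℬ. In particular φ is nonzero on M.

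Let ω be the central character of ϱ̃. For i = 1, 2, let the centre of the i-th factor GL_g act on M, twisted by ω⁻¹. This action is residually unipotent and l ∤ g. So the operators given by ϖ and γ have unique residually unipotent g-th roots, which we call x_i and y_i. On a factor ϱ̃χ with χ ≡ 1, they act by χ(ϖ) and χ(γ).

Put y = y₁/y₂ and 𝔫 = (λ, y − 1, x₁ − x₂). On M(Z(ϱ)) we have x_i = y_i = 1, so

**(3.1)** φ(𝔫M) = 0.

Let Δ be the cyclic group generated by diag(γ·1_g, γ⁻¹·1_g, 1). Its generator acts on M by y^g.

**Lemma 3.1.** *M is finite free over 𝒪[Δ].*

*Proof.* The group Δ acts freely on the double coset space of level K^vJ, so 𝒜^J is free over 𝒪[Δ]. By Jacquet's lemma, the Levi invariants in r_{g,g,d−2g}(𝒜) are the localization of 𝒜^J at a Hecke operator commuting with Δ. Since 𝒜^J is finite over 𝒪, this localization is a direct summand. By (R4), M is a direct summand of it. ∎

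### 3.2. Relations in characteristic zero

The representation ℬ ⊗ ℚ̄_l has finite length, and is a direct sum of pieces ℬ(Π) ⊂ r_P(Π_v). On the Jacquet module, symmetric polynomials in the pairs (x₁, y₁) and (x₂, y₂) are induced by elements of the Bernstein centre. We therefore let them act on ℬ ⊗ ℚ̄_l.

Fix Π. The irreducible constituents of WD(V_r) are unramified twists of representations of finite l-groups. Their dimension is less than l, so they are characters. Hence

Π_v ≃ St_{a₁}(ϱ̃χ₁) × ⋯ × St_{a_m}(ϱ̃χ_m) × Π',

where χ_i ≡ 1 and no lift of ϱ occurs in the cuspidal support of Π'.

Put ν_i = χ_i|·|^{(a_i−1)/2}. These are the constituents of the kernel of monodromy on V_r. For a root of unity ζ, the characteristic polynomial of Φ on ker(Σ − ζ) ⊂ V_r is therefore

D_ζ(T) = ∏_{ν_i(γ) = ζ} (T − ν_i(ϖ)).

**Lemma 3.2.** *On the part of M(ℬ(Π)) where (y₁, y₂) = (ζ₁, ζ₂), we have D_{ζ₁}(x₁) = 0. If ζ₁ ≠ ζ₂, we also have D_{ζ₂}(x₂) = 0.*

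*Proof.* Apply the geometric lemma to r_{g,d−g}(Π_v). The part where the first factor is a lift of ϱ with y₁ = ζ₁ has one graded piece for each i with ν_i(γ) = ζ₁. On that piece the first factor is ϱ̃ν_i, which proves the first claim.

If ζ₁ ≠ ζ₂, group the segments according to the value of χ_i(γ). The two factors GL_g are then extracted from two different groups, and the same argument applies to each. ∎

For a polynomial h, put ∂h = (h(x₁) − h(x₂))/(x₁ − x₂). This is a symmetric polynomial.

**Lemma 3.3.** *Let 𝒞 be the summand of ℬ(Π) on whose Jacquet module y₁ = y₂ = ζ. If h(x₁) = 0 on M(𝒞), then every constituent of ∂h·𝒞 is of the form St_2(ϱ̃χ).*

*Proof.* Write h(x₁) = c + x₁∂h, with c symmetric. Then c = −x₁∂h on M(𝒞). Since M is exact and kills no nonzero subquotient, we get ker ∂h ⊂ ker c and c𝒞 ⊂ ∂h·𝒞. So ∂h·u ↦ −cu is an equivariant endomorphism of ∂h·𝒞, and it induces x₁. It follows that x₁ is a scalar on the Jacquet module of each constituent.

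This excludes the irreducible products ϱ̃χ × ϱ̃χ'. If χ ≠ χ', then x₁ has two eigenvalues. If χ = χ', the Jacquet module is not semisimple, by Frobenius reciprocity. The centre of the Levi then cannot act by scalars, and since x₁x₂ does, x₁ does not.

The remaining constituents are Steinberg representations, where x₁/x₂ = q⁻¹, and Speh representations, where x₁/x₂ = q. The endomorphism inducing x₁/x₂ splits ∂h·𝒞 into a Steinberg part and a Speh part. If the latter were nonzero, r_P(Π_v) would contain some Speh_2(ϱ̃χ) ⊗ τ. By second adjointness, Π_v would be a quotient of a representation induced from Speh_2(ϱ̃χ) ⊗ τ. This contradicts the genericity of Π_v. ∎

## 4. Proof of the theorem

### 4.1. Uniserial blocks

Let 𝒞₁ be the summand of ℬ[1/l] on whose Jacquet module y = 1.

**Proposition 4.1.** *In case (a), there is a symmetric polynomial b ∈ 𝕋[x₁, x₂] such that:*

1. *every constituent of b𝒞₁ ⊗ ℚ̄_l is a Steinberg representation;*
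2. *if m ∈ M and bm ∈ (y − 1)M, then m ∈ 𝔫M.*

*Proof.* Suppose first that Σ is regular on V̄_r. It is then regular on every specialisation of V_r, so every D_ζ has degree at most 1. By lemmas 3.2 and 3.3, we can take b = 1.

Suppose now that Φ is regular on V̄_r. By Nakayama's lemma, there is a linear form e on V_r such that e, eΦ, …, eΦ^{n−1} is a basis of the dual. Define f ∈ 𝕋[T] by eΣ = e f(Φ).

Specialise at Π, and let u lie in the Φ-stable space ker(Σ − ζ). Then eΦ^j(f(Φ) − ζ)u = 0 for all j, so f(Φ) = ζ on that space. The restriction of Φ to it is regular, so D_ζ divides f − ζ. Lemma 3.2 now gives

y₁ = f(x₁) on M[1/l], and y₂ = f(x₂) on the part where y ≠ 1.

Take b = ∂f. Property 1 is lemma 3.3 applied to h = f − ζ.

For property 2, fix ζ of order l and put M_ζ = M/(y − ζ)M. This module is torsion free by lemma 3.1, and on it

b·(x₁ − x₂) = y₁ − y₂ = (ζ − 1)y₂.

Hence b is injective on M_ζ. If bm ∈ (y − 1)M, the image of bm lies in (ζ − 1)M_ζ = b(x₁ − x₂)M_ζ. Cancelling b gives m ∈ (x₁ − x₂, y − ζ)M ⊂ 𝔫M. ∎

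*Proof of theorem 1.2 (a).* Let 𝒦 be the kernel of the projection ℬ → 𝒞₁ followed by b. Since M/(y − 1)M is torsion free,

M(𝒦) = {m ∈ M : bm ∈ (y − 1)M}.

By property 2 and (3.1), φ vanishes on M(𝒦), hence on 𝒦. So φ factors through ℬ/𝒦, which is a lattice in b𝒞₁. By property 1 and (R3), every constituent of the reduction of this lattice is St(ϱ). Therefore φ = 0, a contradiction. ∎

### 4.2. Split blocks of rank two

We now assume (b). Thus g = 1, n = 2, and Γ acts trivially on V̄_r. After twisting ℬ by a character, we may assume ϱ̃ = 1.

#### 4.2.1. The local ring

The representation V_r is uniquely the twist, by a residually trivial character, of a representation with values in SL₂. Write the latter as

Φ₀ = √(1 − det X) + X, Σ₀ = √(1 − det Y) + Y,

with X and Y traceless. Put ⟨X, Y⟩ = ½ tr(XY), δ = ⟨Y, Y⟩ and t = ⟨X, Y⟩.

Define η = η(δ) ∈ 𝒪[[δ]] by requiring that the traceless part of Σ₀^q be (1 + η)Y. Then η(0) = q − 1. If β = (w − w⁻¹)/2, then

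**(4.1)** 2β·η(β²) = w^{−q}(w^{q−1} − 1)(w^{q+1} + 1).

In particular, modulo λ, the series η is a unit times a positive power of δ.

The relation defining Γ is equivalent to Z := Φ₀⁻¹YΦ₀ − (1 + η)Y = 0. The entries of Z generate the same ideal as those of the traceless part of Φ₀Z. That traceless part is

(1 + η/2)[Y, X] − η√(1 − det X)·Y.

So the lifting ring of the trivial representation Γ → SL₂(k) is

R₀ = 𝒫/([Y, X] − εηY),

where 𝒫 is the power series ring over 𝒪 in the six coordinates of X and Y, and ε is a unit.

**Lemma 4.2.** *The ring R₀ is 𝒪-flat of dimension 4 and is defined by a regular sequence of length 3. The ring R₀/η is 𝒪-flat and Cohen–Macaulay of dimension 4. Moreover*

ann(η) = (δ, t) =: 𝔞, ann(δ) = (η), (η) ∩ 𝔞 = 0.

*Proof.* Pairing the equation with Y and with X gives ηδ = ηt = 0. So the special fibres of R₀ and R₀/η are both supported on {[X, Y] = 0, det Y = 0}, which has dimension 3. This proves the first assertion.

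Up to units, the entries of [Y, X] are the maximal minors of the 2 × 3 matrix with rows X and Y. By the same dimension count, they generate an ideal of grade 2 in 𝒫/η. The Hilbert–Burch theorem then shows that R₀/η is Cohen–Macaulay, hence 𝒪-flat. It also shows that the syzygies of these minors over 𝒫/η are generated by X and Y.

Suppose that ηh = ⟨C, [Y, X] − εηY⟩ in 𝒫, with C traceless. Reducing modulo η, we get C = c₁X + c₂Y + ηC'. Substituting and cancelling η gives h = −ε(c₁t + c₂δ) in R₀. Thus ann(η) = 𝔞.

Finally, q − 1 ∈ (η, δ). So δ is injective on R₀/η, which gives ann(δ) = (η). The intersection (η) ∩ 𝔞 is killed by q − 1, so it is zero. ∎

#### 4.2.2. Operators on M

Let I₁ be the pro-p Iwahori subgroup of GL₂(F_v). The projection ℬ^{I₁} → M is an isomorphism. The Hecke operator T of the permutation matrix satisfies

Ty₁ = y₂T, T² = q + cT, where c = ((q − 1)/|Δ|) Σ_{z∈Δ} z.

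Put s = (2T − c)(4q + c²)^{−1/2}, taking the square root congruent to 2. Then s² = 1 and sys = y⁻¹. On the part where y = 1, the conditions s = 1 and T = q are equivalent.

Write M^± for the eigenspaces of s. The representation Z(ϱ) is now trivial, so φ∘s = φ. By (3.1), **it suffices to prove that M⁺ ⊂ 𝔫M.**

Put u = (x₁/x₂)^{1/2} and w = y^{1/2}, and set

α = (u − u⁻¹)/2, β = (w − w⁻¹)/2.

Then sβ = −βs and 𝔫M = (λ, α, β)M. By (4.1), we have 𝒪[Δ] = 𝒪[[β]]/(βη(β²)).

**Lemma 4.3.** *On M we have δ = β², t = αβ, and Y_{ij}·η·(1 + s) = 0 for every entry Y_{ij} of Y.*

*Proof.* We may extend scalars to ℚ̄_l. Since n = 2, each ℬ(Π) is a sum of copies of the generic representation of GL₂(F_v) attached to V_r. The central operator x₁^i y₁^j + x₂^i y₂^j acts on it by tr(Φ^iΣ^j), which gives the first two identities.

The image of η(1 + s) consists of vectors that are spherical up to a twist. If it is nonzero, the generic representation is a twist of an unramified principal series. Then Σ is scalar, so Y = 0. ∎

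#### 4.2.3. Patching

**Proposition 4.4.** *There are a ring R = R₀[[z₁, …, z_h]] and a finite R-module M_∞, with R-linear operators α, β, s, such that:*

1. *αβ = βα, s² = 1, sβ = −βs, and the identities of lemma 4.3 hold;*
2. *M_∞ is flat over 𝒪[[β]]/(βη(β²));*
3. *M_∞ and M_∞/ηM_∞ are maximal Cohen–Macaulay over R;*
4. *there is a surjection M_∞ → M commuting with α, β and s.*

*Proof.* We apply the Taylor–Wiles–Kisin construction in the form of [Th1, proof of theorem 6.8] and [Th2, proposition 7.1].

Let S be a finite set of finite places of F⁺. We require it to contain the places below v, those above l, and those where F, U or the level ramify. Extend ρ̄ to a 𝒢_d-valued representation of G_{F⁺} as in [CHT], and fix its multiplier. For w ∈ S, choose a quotient R_w of the framed lifting ring as follows.

- If w ∤ l, take the maximal 𝒪-flat quotient. It has dimension 1 + d² by [BG].
- If w | l, take the potentially semistable quotient for the Hodge type of theorem 2.2 and the finitely many inertial types allowed by the level. It has dimension 1 + d² + [F⁺_w : ℚ_l]d(d−1)/2 by [K].

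The group ρ̄(G_{F(ζ_l)}) is adequate by the appendix to [Th1]. The cited construction then provides an integer a and, for every j ≥ 1, a set Q_j of a Taylor–Wiles places with the following properties.

- The S-framed deformation ring allowing Taylor–Wiles ramification at Q_j is a quotient of a power series ring R_∞ over the completed tensor product of the R_w. This ring is independent of j, and dim R_∞ ≤ 1 + d²|S| + a.
- There is a direct summand 𝒜_j of the space of forms of level K₁(Q_j). It carries an action of a product Δ_j of a cyclic groups of order at least l^j, through the deformation ring. Its Δ_j-coinvariants are 𝒜.

The references take the places of S to be split in F. This plays no role here, because we frame at every place of S. The dual Selmer group to be killed is then all of H¹(G_{F⁺,S}, ad ρ̄(1)). Neither the choice of Q_j nor the Euler characteristic formula uses the splitting; compare [BG, §4].

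The construction of 𝒜_j involves only Hecke operators away from v, so it commutes with GL_d(F_v). Define M_j from 𝒜_j as in §3.1. The proof of lemma 3.1 shows that M_j is free over 𝒪[Δ_j × Δ], with Δ_j-coinvariants M. Lemma 4.3 holds for M_j in any framing.

Patch the framed modules M_j together with the operators α, β and s. We obtain a finite R_∞-module M_∞ satisfying 1 and 4. It is finite free over S_∞[Δ], where S_∞ is a power series ring over 𝒪 of dimension 1 + d²|S| + a acting through R_∞. This gives 2. It also shows that M_∞ and M_∞/ηM_∞ are free over S_∞, hence maximal Cohen–Macaulay over R_∞.

A lift of ρ̄_v amounts to a decomposition into the block of r̄ and its complement, together with a lift of each summand. Splitting off the determinant of the block, we get R_∞ = R₀ ⊗̂_𝒪 R', with R' flat over 𝒪. The ring R' is finite over a subring 𝒪[[z₁, …, z_h]]. So R_∞ is finite over R and has the same dimension, which gives 3. ∎

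#### 4.2.4. Depth and rigidity

We need one published result and one elementary lemma.

**Theorem 4.5** (Avramov–Buchweitz [AB, theorem 4.7]). *Let A be the quotient of a regular local ring by a regular sequence of length e. Let L be a maximal Cohen–Macaulay A-module and N a finite A-module. Suppose that Ext^i(L, N) = 0 for e + 1 consecutive values i ≥ 1. Then all Tate cohomology groups of (L, N) vanish. In particular Ext^i(L, N) = 0 for all i ≥ 1, and the map Hom(L, A) ⊗ N → Hom(L, N) is onto.*

**Lemma 4.6.** *Let L and N be finite modules over a noetherian local ring. Suppose that N and Hom(L, N) have depth at least 4, and that Ext¹(L, N) and Ext²(L, N) have finite length. Then both Ext groups vanish.*

*Proof.* Let i ∈ {1, 2} be minimal with Ext^i(L, N) ≠ 0. A free resolution of L gives an exact sequence

0 → Hom(L, N) → N^{b₀} → ⋯ → N^{b_i} → C → 0,

with Ext^i(L, N) ⊂ C. But depth C ≥ 4 − (i + 1) ≥ 1, so C has no nonzero submodule of finite length. ∎

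Put N = M_∞^−, and write N[·] for the kernel of an element or ideal. By property 2 of proposition 4.4, on M_∞ we have

ker β = ηM_∞, ker η = βM_∞, ker β ∩ ker η = 0.

Since β exchanges the two eigenspaces of s, it follows that

**(4.2)** N[η] = βM_∞⁺, N[𝔞] = N[δ] = ηN.

The modules N[η] and N/ηN are direct summands of βM_∞ ≃ M_∞/ηM_∞. So they are maximal Cohen–Macaulay, and so is N.

**Proposition 4.7.** *N[η] = 𝔞N.*

*Proof.* *Step 1: the entries of X and Y kill N[η]/𝔞N.*

Let m ∈ M_∞⁺. By lemma 4.3, Y_{ij}m is killed by η. So Y_{ij}m = βm' for some m' ∈ N, and Y_{ij}βm = δm'.

The identity [Y, [Y, X]] = 4(δX − tY) shows that δX ≡ tY mod η. Hence δ(X_{ij}βm − tm') = 0. The element in parentheses lies in βM_∞, on which δ is injective. So X_{ij}βm = tm'. By (4.2), this proves the claim.

*Step 2: let 𝔮 be a prime of R not containing the maximal ideal 𝔪₀ of R₀. Then Ext^i(R/η, N)_𝔮 = 0 for all i ≥ 1.*

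If λ ∉ 𝔮, then η or δ is a unit at 𝔮. So (R/η)_𝔮 is zero or free.

Otherwise some entry of X or Y is a unit at 𝔮. Modulo η, one of the two matrices is then a multiple of the other, so one of δ, t is a multiple of the other. Since (η) ∩ 𝔞 = 0, the same holds in R_𝔮. Thus 𝔞_𝔮 = (θ), with θ ∈ {δ, t}.

By lemma 4.2, multiplication by η and θ alternately gives a free resolution of (R/η)_𝔮. We have N_𝔮[θ] = ηN_𝔮 by (4.2), and N_𝔮[η] = θN_𝔮 by step 1. So the higher Ext groups vanish.

*Step 3: Ext^i(R/η, N) = 0 for all i ≥ 1.*

Suppose not, and localize at a prime 𝔭 minimal among those where one of these groups is nonzero. All of them then have finite length. By step 2, 𝔭 contains 𝔪₀, so dim R_𝔭 ≥ 4.

The module Hom(R/η, N) = N[η] is maximal Cohen–Macaulay. Lemma 4.6 therefore gives Ext¹(R/η, N) = Ext²(R/η, N) = 0.

The first two syzygies of R/η are R/𝔞 and 𝔞. So Ext¹(R/𝔞, N) = Ext²(R/η, N) = 0, and by (4.2),

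Hom(𝔞, N) = N/N[𝔞] = N/ηN.

This module is again maximal Cohen–Macaulay. Applying lemma 4.6 to 𝔞 gives Ext³(R/η, N) = Ext⁴(R/η, N) = 0.

Four consecutive groups vanish, and R_𝔭 is defined by a regular sequence of length 3. By theorem 4.5 all the groups vanish, contradicting the choice of 𝔭.

*Step 4: conclusion.*

Apply theorem 4.5 over R with L = R/η. The map Hom(L, R) ⊗ N → Hom(L, N) is onto. It is the multiplication map 𝔞 ⊗ N → N[η]. ∎

*Proof of theorem 1.2 (b).* By (4.2) and lemma 4.3, proposition 4.7 reads

βM_∞⁺ = β(βN + αN).

Since ker β = ηM_∞ and η ∈ (λ, β²), we obtain M_∞⁺ ⊂ (λ, α, β)M_∞. Projecting to M gives M⁺ ⊂ 𝔫M. As noted in §4.2.2, this forces φ = 0, a contradiction. ∎

Corollary 1.3 follows from theorem 1.2 and (R2).

*Remark.* Case (b) rests on a numerical coincidence. Depth supplies four consecutive vanishing Ext groups, and R₀ has three equations. We have no comparable estimate for non uniserial blocks of length at least 3, nor a substitute there for the computation of ann(η). For blocks r̄ ⊕ r̄ with dim r̄ > 1, the missing ingredient is the involution s, which we have constructed only for characters.
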